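# An H-theorem for the counting statistics of alternating current at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the charge driven through a coherent conductor by a time-dependent voltage with the charge driven by the *dc* voltage of the same mean. For two terminals at arbitrary temperatures, we prove that the *ac* charge is distributed as the *dc* charge plus the contribution of a random, non-negative number of electron-hole pairs. Hence *dc* bias minimizes the average of every convex function of the charge, and also the entropy of its distribution. For any number of terminals, each with its own signal and temperature, we prove that *dc* bias minimizes all exponential moments. We show that for three terminals this cannot be extended to all convex functions. The two-terminal result rests on a rearrangement inequality for the occupation patterns of free fermions.

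## I. Introduction

A current source operated by voltage pulses is useful to the extent that the charge it delivers is predictable. For non-interacting electrons in a coherent contact, the basic limit was found by Ivanov, Lee and Levitov [1,2]. At zero temperature, the variance of the transmitted charge is never smaller than for the *dc* voltage of the same mean. The bound is attained by Lorentzian pulses of quantized area and equal sign, whose statistics are binomial. These pulses excite no holes [3] and have been realized experimentally [4]. The authors of [1] likened their inequality to the H-theorem.

For two terminals at zero temperature the picture is now complete. Vanević, Nazarov and Belzig showed that, for any signal, the generating function is that of the *dc* bias multiplied by the contributions of independent electron-hole pairs [5,6] (see also [7]). Their derivation uses the fact that the occupation operators are projectors, and they point out that it is limited to zero temperature.

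At nonzero temperature less is known. The variance is given by the photo-assisted noise formula [8], from which the *dc* bound on it follows by convexity. The third cumulant was computed in [6]. The distribution is always generalized binomial [9], but this fact does not compare different signals. More recent bounds for driven conductors [10,11] concern the second moment. We know of no comparison of the full distributions. Since the signal rearranges thermal electrons and holes, one might hope to suppress some fluctuations, such as the rare large ones, at the cost of a larger variance.

We show that this is impossible. At any temperature, an *ac* signal can only add electron-hole pairs to those present under *dc* bias. The added pairs are in general correlated with the thermal ones, so the zero-temperature factorization is lost. Nevertheless, the comparison extends from the variance to all convex functions of the charge, and to the entropy. The H-theorem thus holds literally.

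Sections II and III describe the model and state the results. Section IV proves the rearrangement inequality, and Sec. V applies it to a two-terminal contact. Section VI treats many terminals by a different argument. Examples are collected in Sec. VII, and two technical points are left to the Appendices.

## II. Model

We use the model of [1], with thermal reservoirs and any number of channels, and set $e=\hbar=k_B=1$. Scattering is instantaneous and is described by a constant unitary matrix $A$ acting on the channel index $\alpha$.

As in [1], the time axis is closed into a circle of length $T$. The energy levels are $E_m=\epsilon+m\Omega$, where $\Omega=2\pi/T$, $m\in\mathbb Z$, and the offset $\epsilon$ is arbitrary. Multiplication by $z=e^{i\Omega t}$ raises $m$ by one.

Channel $\alpha$ is fed by a reservoir with temperature $\theta_\alpha\ge0$ and voltage $V_\alpha(t)$. We include the mean voltage in the chemical potential of the Fermi function $\nu_\alpha(E)$. (At zero temperature we take $\nu_\alpha=1$ up to and including the Fermi energy.) The rest of the voltage defines a periodic phase, $\dot\varphi_\alpha=V_\alpha-\bar V_\alpha$. The occupation operator of the incoming electrons is

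$$
n_\alpha=e^{i\varphi_\alpha}\,\nu_\alpha\, e^{-i\varphi_\alpha}. \tag{1}
$$

Our only assumption on the signals is that their Fourier series converge absolutely. The mean voltages need not be multiples of $\Omega$. The label *dc* refers to the same system with all $\varphi_\alpha=0$.

Let $Q_\alpha$ be the charge gained by the reservoir through channel $\alpha$. For real counting fields $s={\rm diag}(s_\alpha)$, the Levitov-Lesovik formula [1,12] reads

$$
\chi(s)=\Big\langle e^{\sum_\alpha s_\alpha Q_\alpha}\Big\rangle=\det\,[1+n(S-1)],\qquad S=e^{-s/2}A^\dagger e^{s}A\,e^{-s/2}, \tag{2}
$$

where $n=\oplus_\alpha n_\alpha$. The matrix $S$ is positive definite, and $\det S=1$.

To regularize (2), we keep the same $d$ consecutive levels in every channel and truncate $\nu_\alpha$ and $\varphi_\alpha$ to them. Appendix A shows that the limit $d\to\infty$ exists and agrees with the prescription of [1]. For finite $d$ we number the levels $1,\dots,d$ upward in energy. The proofs then use only two properties:

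* each $\nu_\alpha$ is diagonal and non-increasing in $m$;
* $n_\alpha=U_\alpha\nu_\alpha U_\alpha^\dagger$ with $U_\alpha$ unitary.

The circle may contain many periods of the signal. The levels then split into independent ladders, each a one-period problem with its own offset. In the long-time limit, $\ln\chi$ per period is the average over $\epsilon$ of the one-period $\ln\chi$. Our bounds on $\ln\chi$ hold for every $\epsilon$, so they also hold in this limit.

## III. Stating the problem

Consider first two terminals joined by one channel, with transmission probability $D$ and reflection probability $R=1-D$. By a gauge transformation, the whole *ac* signal is placed on the left. We write $n=U\nu U^\dagger$ for the left occupation operator, and $r={\rm diag}(r_m)$ for the right one.

Let $Q$ be the charge transferred to the right, and $s$ its counting field. The diagonal entries of $S$ are

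$$
u=R+De^{s},\qquad v=R+De^{-s},
$$

and the product of the off-diagonal entries is $uv-1$. The two blocks in the first row of $1+n(S-1)$ commute. Hence (2) reduces to the known form [6]

$$
\chi(s)=G(u,v)\equiv\det\,[1+(u-1)(1-r)n+(v-1)\,r(1-n)]. \tag{3}
$$

This determinant has a probabilistic meaning. We call a Hermitian matrix with $0\le n\le1$ a *kernel*. In the free-fermion state with kernel $n$, the set $X$ of occupied levels has the determinantal distribution [13]

$$
P_n(X)=\det\,[1_X\,n+1_{\bar X}(1-n)], \tag{4}
$$

where $1_X$ and $1_{\bar X}$ project on the levels in $X$ and outside $X$. For diagonal $n$, the levels are occupied independently.

Draw $X$ from $P_n$ and, independently, $Y$ from $P_r$. Define

$$
K_+=|X\setminus Y|,\qquad K_-=|Y\setminus X| .
$$

These count the electrons and the holes incident from the left that are not matched on the right.

We compute $\langle u^{K_+}v^{K_-}\rangle$ by averaging over $Y$ first. Level $m$ contributes the factor $1+(u-1)(1-r_m)$ if $m\in X$, and $1+(v-1)r_m$ otherwise. Since a determinant is linear in each row, the average over $X$ gives exactly (3):

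$$
G(u,v)=\langle u^{K_+}v^{K_-}\rangle . \tag{5}
$$

Thus $Q$ is produced by $K_+$ attempts to the right and $K_-$ attempts to the left, each succeeding independently with probability $D$. Our main result compares these numbers with their *dc* counterparts.

**Theorem 1.** *For any two temperatures, any mean bias and any ac signal, the ac and dc problems can be realized on one probability space so that*

$$
K_+=K_+^{dc}+K,\qquad K_-=K_-^{dc}+K,\qquad K\ge0. \tag{6}
$$

*The joint distribution of these variables does not depend on $D$. Consequently, in distribution,*

$$
Q=Q_{dc}+\eta_1+\dots+\eta_K , \tag{7}
$$

*where the $\eta_j$ are independent of each other and of $(Q_{dc},K)$. Each $\eta_j$ equals $+1$ or $-1$ with probability $DR$ each, and $0$ otherwise.*

Let $\sigma^2=\langle\!\langle Q^2\rangle\!\rangle-\langle\!\langle Q_{dc}^2\rangle\!\rangle$ be the excess variance, and let $P$ and $P_{dc}$ be the two charge distributions.

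**Corollary.** *In the setting of Theorem 1:*

*(a) For every convex function $\Phi$,*

$$
\langle\Phi(Q)\rangle\ge\langle\Phi(Q_{dc})\rangle. \tag{8}
$$

*(b) The entropy $H=-\sum_qP(q)\ln P(q)$ satisfies*

$$
H-H_{dc}\ \ge\ \sum_qP_{dc}(q)\ln\frac{P_{dc}(q)}{P(q)}\ \ge\ 0. \tag{9}
$$

*(c) The excess variance is $\sigma^2=2DR\langle K\rangle$, and*

$$
\tfrac12\sum_q|P(q)-P_{dc}(q)|\le\sigma^2,\qquad
\ln\frac{\chi(s)}{\chi_{dc}(s)}\ge\frac{(\cosh s-1)\,\sigma^2}{(R+De^{|s|})^2}. \tag{10}
$$

*(d) If at least one temperature is positive, $K$ vanishes identically only for dc bias. If both are zero, it vanishes exactly for the optimal signals of [1].*

A two-terminal conductor with several channels splits into independent eigenchannels [6], and (7) applies to each of them. For a general conductor we prove the following.

**Theorem 2.** *For any number of terminals, any unitary $A$, and any temperatures, mean voltages and ac signals,*

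$$
\chi(s)\ge\chi_{dc}(s)\qquad\text{for all real } s. \tag{11}
$$

## IV. Rearrangement of occupation patterns

Let $g$ be a real function on the subsets of $\{1,\dots,d\}$. We call $g$ *ordered* if moving a particle to a lower empty level never decreases it:

$$
g(X\cup i)\ge g(X\cup j)\qquad\text{for } i<j,\quad i,j\notin X. \tag{12}
$$

Write $\langle g\rangle_n=\sum_XP_n(X)g(X)$. Let $n^\downarrow$ be the diagonal matrix of the eigenvalues of $n$ in non-increasing order.

**Theorem 3.** *For every kernel $n$ and every ordered $g$,*

$$
\langle g\rangle_n\le\langle g\rangle_{n^\downarrow}. \tag{13}
$$

For $g(X)=|X\cap\{1,\dots,k\}|$, this is Schur's inequality between the diagonal entries and the eigenvalues of $n$. Determinantal distributions have been compared before with independent variables built from their eigenvalues, for the total particle number [14] and for the entropy [15]. The domination theorems of [13] refer to inclusion of sets, which is a different order from (12). Convex combinations of interlacing polynomials, which appear below, are familiar from [16].

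We prove (13) by induction on $d$. For $d=1$ there is nothing to prove, so assume it for $d-1$ levels.

Let $g$ be an ordered function on $d-1$ levels, and let $p$ be a monic polynomial of degree $d-1$ with all roots in $[0,1]$. Denote by $F_g(p)$ the average of $g$ over independent occupations whose probabilities are the roots of $p$, in non-increasing order. The induction hypothesis says that $\langle g\rangle_{n'}\le F_g(p)$ for every kernel $n'$ with characteristic polynomial $p$.

*Step 1. Convexity along rank-one directions.* Let $n_x=n_0+x\,ww^\dagger$, $0\le x\le1$, be kernels on $d-1$ levels, with characteristic polynomials $p_{(x)}$. A determinant is affine under a rank-one change of the matrix. Hence $p_{(x)}=(1-x)p_{(0)}+xp_{(1)}$. For the same reason, the probabilities (4) for the kernel $Wn_xW^\dagger$ are affine in $x$, for any fixed unitary $W$.

Fix $x$, and choose $W$ so that $Wn_xW^\dagger=n_x^\downarrow$. Applying the induction hypothesis at the two ends of the segment gives

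$$
\begin{aligned}
F_g(p_{(x)})&=(1-x)\langle g\rangle_{Wn_0W^\dagger}+x\langle g\rangle_{Wn_1W^\dagger}\\
&\le(1-x)F_g(p_{(0)})+xF_g(p_{(1)}).
\end{aligned} \tag{14}
$$

*Step 2. Removing one eigenvalue.* Let $1\ge\nu_1\ge\dots\ge\nu_d\ge0$, and put $p_i(\xi)=\prod_{j\ne i}(\xi-\nu_j)$. We claim that, for weights $c_i\ge0$ with unit sum, $\sum_ic_ip_i$ has all its roots in $[0,1]$ and

$$
F_g\Big(\sum_ic_ip_i\Big)\le\sum_ic_iF_g(p_i). \tag{15}
$$

Put $C_k=\sum_{i\ge k}c_i$ and, when $C_k>0$, put $q_k=C_k^{-1}\sum_{i\ge k}c_ip_i$. For the largest $k$ with $C_k>0$ we have $q_k=p_k$. For smaller $k$,

$$
q_k=(1-x)p_k+xq_{k+1},\qquad x=C_{k+1}/C_k .
$$

Since $p_i/p_k=(\xi-\nu_k)/(\xi-\nu_i)$, we also have

$$
\frac{q_{k+1}(\xi)}{p_k(\xi)}=1-\sum_{i>k}\frac{w_i^2}{\xi-\nu_i},\qquad w_i^2=\frac{c_i(\nu_k-\nu_i)}{C_{k+1}}\ge0 . \tag{16}
$$

Set $w_i=0$ for $i<k$, and let $n_0={\rm diag}(\nu_j)_{j\ne k}$. By (16), the Hermitian matrices $n_0$ and $n_0+ww^\dagger$ have the characteristic polynomials $p_k$ and $q_{k+1}$.

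All the $p_i$ have a common sign for $\xi<0$, and also for $\xi>1$. Their convex combinations therefore have no real roots outside $[0,1]$, and the matrices $n_0+x\,ww^\dagger$ are kernels. Step 1 now gives

$$
C_kF_g(q_k)\le c_kF_g(p_k)+C_{k+1}F_g(q_{k+1}).
$$

Iterating this inequality from $k=1$ proves (15).

*Step 3. Conditioning on the highest level.* Now let $n$ be a kernel on $d$ levels with eigenvalues $\nu_1\ge\dots\ge\nu_d$. Write

$$
n=\begin{pmatrix}n'&w\\ w^\dagger&a\end{pmatrix}.
$$

Let $\pi_i$ be the squared modulus of the last component of the $i$-th normalized eigenvector. Then $\sum_i\pi_i=1$ and $a=\sum_i\pi_i\nu_i$.

Take the Schur complement of the last diagonal entry in (4). It shows that level $d$ is occupied with probability $a$. It also shows that the remaining pattern has the distribution (4) with the matrix

$$
n'-\frac{ww^\dagger}{a}\quad\text{if } d\in X,\qquad\qquad n'+\frac{ww^\dagger}{1-a}\quad\text{if } d\notin X. \tag{17}
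$$

If $a=0$ or $a=1$, the case of zero probability is omitted.

To find the spectra of these matrices, use the identities

$$
\det(\xi-n')=\sum_i\pi_ip_i,\qquad
\det(\xi-n)=\det(\xi-n')\,[\,\xi-a-w^\dagger(\xi-n')^{-1}w\,].
$$

The first is Cramer's rule for the last diagonal entry of $(\xi-n)^{-1}$. Since $\det(\xi-n)=(\xi-\nu_i)p_i$ for each $i$, we obtain, for any real $x$,

$$
\begin{aligned}
\det(\xi-n'+x\,ww^\dagger)&=[1+x(\xi-a)]\det(\xi-n')-x\det(\xi-n)\\
&=\sum_i\pi_i\,[1+x(\nu_i-a)]\,p_i .
\end{aligned}
$$

Thus the matrices (17) have the characteristic polynomials

$$
\sum_i\frac{\pi_i\nu_i}{a}\,p_i\qquad\text{and}\qquad\sum_i\frac{\pi_i(1-\nu_i)}{1-a}\,p_i . \tag{18}
$$

Both are convex combinations of the $p_i$. In particular, both matrices are kernels.

*Step 4. Completing the induction.* Let $g$ be ordered on $d$ levels. The functions $g_1(X)=g(X\cup d)$ and $g_0(X)=g(X)$ are ordered on $d-1$ levels. Apply the induction hypothesis to the kernels (17), and then apply (15) to the polynomials (18). This gives

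$$
\langle g\rangle_n\le\sum_i\pi_i\,\big[\nu_iF_{g_1}(p_i)+(1-\nu_i)F_{g_0}(p_i)\big]. \tag{19}
$$

The bracket is the average of $g$ over independent occupations in which $\nu_i$ is assigned to level $d$ and the other eigenvalues are in order.

Suppose two levels $j<l$ have occupation probabilities $b<b'$. Exchanging these probabilities changes the average of $g$ by

$$
(b'-b)\,\big\langle g(X\cup j)-g(X\cup l)\big\rangle\ge0,
$$

where $X$ is the pattern on the other levels. A sequence of such exchanges returns $\nu_i$ to its ordered position. Hence every bracket in (19) is at most $\langle g\rangle_{n^\downarrow}$, and Theorem 3 is proved.

## V. Minimization of fluctuations

We now prove Theorem 1. Put $\Delta=K_+-K_-=|X|-|Y|$. Let $\psi(\Delta,k)$ be any bounded function that is non-decreasing in $k$. Define

$$
g(X)=-\sum_YP_r(Y)\,\psi\big(|X|-|Y|,\ |Y\setminus X|\big).
$$

We check that $g$ is ordered. Take $i<j$ outside $X$. A pattern $Y$ containing both or neither of $i,j$ contributes equally to $g(X\cup i)$ and $g(X\cup j)$. The other patterns come in pairs $Y'\cup i$ and $Y'\cup j$, where $Y'$ avoids $i$ and $j$.

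With $\Delta'=|X|-|Y'|$ and $k=|Y'\setminus X|$, these pairs give

$$
g(X\cup i)-g(X\cup j)=[\,r_i(1-r_j)-r_j(1-r_i)\,]\,\big\langle\psi(\Delta',k+1)-\psi(\Delta',k)\big\rangle_{Y'} .
$$

The prefactor equals $r_i-r_j\ge0$, so $g$ is ordered.

Since the Fermi function is non-increasing, $n^\downarrow=\nu$. Theorem 3 therefore gives

$$
\langle\psi(\Delta,K_-)\rangle\ge\langle\psi(\Delta^{dc},K_-^{dc})\rangle . \tag{20}
$$

By Appendix A, this inequality survives the limit $d\to\infty$.

First take $\psi$ to be plus or minus the indicator of $\Delta=l$. Then (20) shows that $\Delta$ and $\Delta^{dc}$ have the same distribution. Next take the indicator of $\{\Delta=l,\ k\ge k_0\}$. For every $l$ of positive probability and every $k_0$,

$$
{\rm Prob}(K_-\ge k_0\mid\Delta=l)\ \ge\ {\rm Prob}(K_-^{dc}\ge k_0\mid\Delta^{dc}=l).
$$

Draw one value of $\Delta$ for both problems. Then generate $K_-$ and $K_-^{dc}$ as the quantiles of their conditional distributions at one uniform random number. By construction $K=K_--K_-^{dc}\ge0$. Since $K_+=\Delta+K_-$, we obtain (6). The transmission $D$ has not entered.

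Finally, by (5) and (6),

$$
\chi(s)=\big\langle u^{K_+^{dc}}v^{K_-^{dc}}(uv)^K\big\rangle,\qquad uv=1+DR\,(e^s+e^{-s}-2).
$$

Here $uv$ is the generating function of one $\eta_j$. This proves (7) and completes the proof of Theorem 1.

We turn to the Corollary.

(a) Given $Q_{dc}$ and $K$, the sum of the $\eta_j$ has zero mean. Jensen's inequality gives (8).

(b) Abanov and Ivanov proved that, for finitely many non-interacting fermion modes and any temperatures, the charge transferred between two leads is a constant plus a sum of independent Bernoulli variables [9]. Such a distribution is log-concave: $P(q)P(q')\ge P(q-1)P(q'+1)$ for $q\le q'$. These inequalities persist as $d\to\infty$.

Thus $\Phi=-\ln P$ is convex on the interval supporting $P$. By (7), this interval also supports $P_{dc}$. Inserting $\Phi$ in (8) gives $H\ge-\sum_qP_{dc}(q)\ln P(q)$, which is (9). This passage from convex functions to entropy is a known argument; see [17].

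(c) From (7), $\sigma^2=\langle(Q-Q_{dc})^2\rangle=2DR\langle K\rangle$. As $Q-Q_{dc}$ is an integer, it differs from zero with probability at most $\sigma^2$. This gives the first bound in (10). The second is proved in Appendix B.

(d) Write $e^{i\varphi}=\sum_kf_kz^k$, so that $\sum_k|f_k|^2=1$ and $\sum_kk|f_k|^2=0$. From $\langle K_-\rangle={\rm Tr}\,r(1-n)$ we obtain a form of the photo-assisted noise formula [8]:

$$
\langle K\rangle=\sum_k|f_k|^2h(k)-h(0),\qquad h(k)=\sum_mr_m(1-\nu_{m-k}). \tag{21}
$$

Summation by parts gives

$$
h(k+1)-2h(k)+h(k-1)=\sum_m(r_m-r_{m+1})(\nu_{m-k}-\nu_{m-k+1}).
$$

If either temperature is positive, this is positive for all $k$. Then $h$ is strictly convex, and $\langle K\rangle=0$ forces $f_k=0$ for $k\ne0$.

At zero temperature $h(k)=\max(0,-k-N)$, where $N$ is the number of occupied levels on the left in excess of those on the right. Then $\langle K\rangle=0$ exactly when $z^Ne^{i\varphi}$ has only non-negative or only non-positive powers of $z$. This is the condition found in [1].

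## VI. Many terminals

When several reservoirs are driven, electrons from different channels interfere, and the charge is no longer determined by classical occupation patterns. We therefore work directly with the determinant (2). The argument uses only the monotonicity of the matrix inverse. Its conclusion is of the same kind as the classical determinant bounds of Oppenheim and Fiedler [18].

Take $d$ finite. By continuity we may assume that all $\nu_{\alpha,m}>0$. Put $y_\alpha=n_\alpha^{-1}-1$ and $y=\oplus_\alpha y_\alpha$. Then

$$
\chi(s)=\det n\cdot\det(S+y),
$$

where $S$ acts as the identity on the level index. The factor $\det n$ does not depend on the signals.

The eigenvalues $y_{\alpha,m}=\nu_{\alpha,m}^{-1}-1$ are non-negative and non-decreasing in $m$. With $y_{\alpha,0}=0$, we can write

$$
y_\alpha=\sum_{m=1}^d\delta_{\alpha,m}\,\Pi_{\alpha,m},\qquad\delta_{\alpha,m}=y_{\alpha,m}-y_{\alpha,m-1}\ge0. \tag{22}
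$$

Here $\Pi_{\alpha,m}$ is the projector on the levels $m,\dots,d$ of channel $\alpha$, rotated by $U_\alpha$. Its rank is $d-m+1$.

Build $y$ from zero by adding the terms of (22) one at a time. First add those with $m=1$, in a fixed order of channels, then those with $m=2$, and so on.

Consider the moment when $\delta_{\alpha,m}\Pi_{\alpha,m}$ is added. Let $y'$ be the sum accumulated so far. Let $b$ be the diagonal matrix in channel space whose entry $b_\beta$ is the sum of the coefficients already used in channel $\beta$. Every projector is at most the identity, so $y'\le b$, and hence $(S+y')^{-1}\ge(S+b)^{-1}$. The new term multiplies the determinant by

$$
\det\big[1+\delta_{\alpha,m}\Pi_{\alpha,m}(S+y')^{-1}\Pi_{\alpha,m}\big]\ \ge\ \Big(1+\delta_{\alpha,m}\,[(S+b)^{-1}]_{\alpha\alpha}\Big)^{d-m+1}. \tag{23}
$$

The right side does not depend on the signals.

For *dc* bias, $S+y'$ is diagonal in the level index. Every projector added earlier covers the levels $m,\dots,d$, so $y'=b$ on each of these levels. Thus (23) is an equality at every step of the *dc* problem.

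Multiplying over all steps gives (11) for finite $d$. Appendix A allows us to pass to the limit, and Theorem 2 is proved.

## VII. Examples

*Example 1. Zero temperature.* For $N\ge0$, the *dc* variables are not random: $K_+^{dc}=N$ and $K_-^{dc}=0$. Theorem 1 becomes

$$
\chi=(R+De^s)^N\langle(uv)^K\rangle .
$$

This is the separation into electrons and pairs found in [5]. For $K=0$ it is the binomial law of [1].

*Example 2. Two levels.* To see why this factorization is special, let $d=2$ and let $U$ exchange the two levels with probability $p$. Evaluating (5) gives

$$
G-G_{dc}=p\,(\nu_1-\nu_2)(r_1-r_2)\,(uv-1).
$$

Probability is moved only from $(K_+,K_-)=(0,0)$ to $(1,1)$. The extra pair therefore appears only when the *dc* pattern has no unmatched particle. In general, $K$ cannot be chosen independent of $K_\pm^{dc}$.

*Example 3. Lorentzian pulses at temperature $\theta$.* Take one quantized pulse of width $\tau$ per period, so that $\bar V=\Omega$ and

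$$
z\,e^{i\varphi}=\frac{z-\rho}{1-\rho z},\qquad\rho=e^{-\Omega\tau}.
$$

Then $|f_{-1}|^2=\rho^2$, and $|f_k|^2=(1-\rho^2)^2\rho^{2k}$ for $k\ge0$. Averaging (21) over the offset $\epsilon$ gives the number of extra pairs per period:

$$
\langle K\rangle=\frac{\rho^2\theta}{\Omega}+(1-\rho^2)^2\sum_{j\ge1}\frac{j\,\rho^{2j-2}}{e^{j\Omega/\theta}-1}-\frac1{e^{\Omega/\theta}-1}.
$$

For $\theta\ll\Omega$, this equals $e^{-2\Omega\tau}\theta/\Omega$ up to exponentially small terms. The independence of the pulse width found in [1] is thus lost at first order in the temperature. The value of $\langle K\rangle$ is already fixed by the noise [8]. What Theorem 1 adds is that these pairs account for the whole departure from *dc* statistics.

*Example 4. Three terminals.* Here (8) fails. Work at zero temperature, with terminal 3 grounded and mean voltage $\Omega$ on terminals 1 and 2. Let the first two columns of $A$ be

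$$
(1,1,1)/\sqrt3\qquad\text{and}\qquad(1,-2,1)/\sqrt6 .
$$

Above the common Fermi sea there are two incoming electrons. Let $o_\alpha$ be the number of them leaving through channel $\alpha$. Then $\Phi=|o_1-o_3|=|Q_1-Q_3+1|$ is a convex function of the charges.

Under *dc* bias both electrons occupy the same level. The $2\times2$ minors of $A$ give the outgoing pairs of channels $(1,2)$ and $(2,3)$ with probability $1/2$ each. Hence $\langle\Phi\rangle_{dc}=1$.

Now drive terminal 1 with the pulses of Example 3. Its electron occupies a different level with probability $\rho^2$, and in that case the two electrons scatter independently. They contribute $+1,0,-1$ to $o_1-o_3$ with probabilities $(\frac13,\frac13,\frac13)$ and $(\frac16,\frac23,\frac16)$, respectively. The mean of $\Phi$ is then $7/9$. Altogether,

$$
\langle\Phi\rangle=1-\tfrac29\rho^2<\langle\Phi\rangle_{dc}.
$$

Thus Theorem 2 cannot be extended to all convex functions, even for Lorentzian pulses.

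## VIII. Discussion

By (8), no two-terminal signal can reduce the mean absolute error of the delivered charge below its *dc* value. The same holds for every central absolute moment of order at least one. Higher cumulants are not averages of convex functions, and we make no claim about them.

The bounds also control rare events. For a periodic signal, let $\mathcal F(s)$ be $\ln\chi(s)$ per unit time in the long-time limit. The large-deviation function of the currents $j_\alpha$ is its Legendre transform, so Theorem 2 gives

$$
I(j)=\sup_s\,[\,s\cdot j-\mathcal F(s)\,]\le I_{dc}(j).
$$

On the exponential scale, every atypical set of currents is at least as likely under *ac* bias as under *dc* bias. For two terminals, (10) bounds $\mathcal F-\mathcal F_{dc}$ from below by the measurable excess noise.

The proofs apply to any unitary mixing of the levels within a reservoir, and to any non-increasing distributions in the truncated model. They do require non-interacting electrons and a static, energy-independent scatterer. For nonlinear junctions even the variance bound can fail [10]. As in [1], closing the time axis omits the effects of switching the counter on and off.

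## IX. Conclusion

The minimal-noise theorem of [1] is the zero-temperature, second-moment case of a comparison between entire distributions. In a two-terminal conductor at any temperature, an alternating voltage adds a non-negative number of electron-hole pairs to the *dc* process. It therefore cannot decrease the entropy of the charge, or the average of any convex function of it. With more terminals, the comparison holds for all exponential moments, while it fails for general convex functions.

## Appendix A: Removing the cutoff

For a Fermi function $\nu$, the commutator $[z^k,\nu]$ has trace norm $\sum_m|\nu_m-\nu_{m+k}|=|k|$. Our assumption on the voltage means that $\sum_k|k\varphi_k|<\infty$. Hence $[\varphi,\nu]$ is of trace class, and so is

$$
\delta n\equiv n-\nu=i\int_0^1e^{ix\varphi}\,[\varphi,\nu]\,e^{-ix\varphi}\,dx .
$$

Let $\Pi_M$ project on the levels $|m|\le M$. The truncated problem obeys the same formula, with $\varphi_M=\Pi_M\varphi\Pi_M$ in the exponents and the commutator $\Pi_M[\varphi,\nu]\Pi_M$. This commutator converges in trace norm, and $e^{\pm ix\varphi_M}$ converges strongly. Therefore $\delta n_M\to\delta n$ in trace norm. Truncating $n$ itself, as in [1], gives $\Pi_M\,\delta n\,\Pi_M$, which has the same limit.

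For two terminals, $(1-r)\nu$ and $r(1-\nu)$ are of trace class. The determinants (3) therefore converge to a Fredholm determinant, uniformly on compact sets of complex $(u,v)$. The limit is an entire function with non-negative coefficients and $G(1,1)=1$. Hence the distribution of $(K_+,K_-)$ converges in total variation, together with all its moments.

For many terminals, write

$$
\chi_M=\chi_{dc,M}\,\det\big[1+(1+\nu(S-1))^{-1}\,\delta n_M\,(S-1)\big].
$$

For every diagonal matrix $0\le\nu\le1$ in channel space, $\det[1+\nu(S-1)]$ is a convex combination of principal minors of $S$, and so is positive. By compactness, the inverse above is bounded uniformly over the levels. The last determinant therefore converges.

The factor $\chi_{dc,M}$ is a product over levels. Its terms tend to $1$ exponentially at both ends of the spectrum, because $\det S=1$. It therefore converges as well.

## Appendix B: The gap in the generating function

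Take $d$ finite and $s>0$, so that $v\le1\le u$. Put

$$
\gamma=uv-1=2DR(\cosh s-1),\qquad y_L=\frac{n}{1+(u-1)n},\qquad y_R=\frac{r}{1+(v-1)r}.
$$

Equation (3) factors as

$$
\chi=\det[1+(v-1)r]\ \det[1+(u-1)n]\ \det(1-\gamma\,y_Ry_L).
$$

Only the last factor depends on the signal. Since $\gamma\|y_R\|\,\|y_L\|\le\gamma/(uv)<1$, its logarithm is

$$
-\sum_{k\ge1}\frac{\gamma^k}{k}\,{\rm Tr}\,(y_Ry_L)^k .
$$

For positive semidefinite matrices $B$ and $C$, one has ${\rm Tr}\,(BC)^k\le{\rm Tr}\,(B^\downarrow C^\downarrow)^k$ [19]. Each trace in the series is therefore largest for *dc* bias. Keeping only the difference of the terms with $k=1$ gives

$$
\ln(\chi/\chi_{dc})\ge\gamma\,{\rm Tr}\,y_R\,(y_L^\downarrow-y_L).
$$

The matrices $y_L-n/u^2$ and $y_R-r$ are non-negative, non-decreasing functions of $n$ and $r$, respectively. Split $y_L$ and $y_R$ accordingly, and apply the trace inequality to the three products that contain one of these remainders. This leaves

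$$
\ln(\chi/\chi_{dc})\ge\frac{\gamma}{u^2}\,{\rm Tr}\,r(\nu-n)=\frac{\gamma\langle K\rangle}{u^2}.
$$

For $s<0$, the same argument gives $v^2$ in place of $u^2$. Since $\gamma\langle K\rangle=(\cosh s-1)\sigma^2$, letting $d\to\infty$ proves the second bound in (10).
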